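# Logistic regression with Gaussian design at every sample size: minimax rates, a one-pass estimator, and the bias of the MLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate $\theta\in\mathbb R^d$, of norm $R\ge1$, from $n$ logistic observations with standard Gaussian covariates. Chen and Mazumdar showed that the minimax Euclidean error is $\sqrt{Rd/n}+\sqrt{R^3/n}$ when $n\gtrsim Rd$, the range in which the maximum likelihood estimator (MLE) exists. We remove this restriction. For all $n$, $d\ge2$ and $R\ge 1$, the minimax error is, up to universal constants,
$$\min\Big\{R,\ \sqrt{\frac{Rd}{n}}+\sqrt{\frac{R^3}{n}}+\frac{Rd}{n}+\frac{R^3d^{3/2}}{n^2}\Big\}.$$
A one-pass, linear-time estimator attains this rate without knowing $R$. We also prove Chen and Mazumdar's conjecture that the MLE overestimates $R$ by order $R^2d/n$ in finite samples, with the exact leading constant.

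## 1. Introduction

Let $s(a)=1/(1+e^{-a})$ and $d\ge2$. We observe $n$ independent pairs $(x_i,y_i)\in\mathbb R^d\times\{\pm1\}$ with law $P_\theta$:
$$x_i\sim N(0,I_d),\qquad \mathbb P(y_i=1\mid x_i)=s(\langle\theta,x_i\rangle).$$
Write $\theta=Rv$ with $|v|=1$ and $R\ge1$, where $|\cdot|$ is the Euclidean norm. The constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are universal.

### 1.1 Previous results

**The MLE.** Chardon, Lerasle and Mourtada [2] showed that for $n\ll Rd$ the data are linearly separable with high probability, so the MLE does not exist. In the other direction they proved the following ([2, Theorem 1 and (19)], restated as [1, Lemma 5.1]). If $t\ge1$ and $n\ge CR(d+t)$, then with probability at least $1-e^{-t}$ the MLE $\hat\theta_{\rm ML}$ exists and
$$\Big|\frac{\hat\theta_{\rm ML}}{|\hat\theta_{\rm ML}|}-v\Big|\lesssim\sqrt{\frac{d+t}{nR}},\qquad \big||\hat\theta_{\rm ML}|-R\big|\lesssim\sqrt{\frac{R^3(d+t)}n}. \tag{1}$$

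Chen and Mazumdar [1] improved the second bound to $\sqrt{R^3\log(nR)/n}+R^2d\log(nR)/n$. Guided by simulations and by the fixed-$R$ asymptotics of [9], they conjectured that $R^2d/n$ is a true bias. They left a finite-sample lower bound open.

**Minimax rates.** The main result of [1] is that, for $n\gtrsim Rd$, the minimax rate is $\sqrt{R^3/n}$ for $R$ and $\sqrt{Rd/n}+\sqrt{R^3/n}$ for $\theta$. Their estimator starts from the MLE. To my knowledge these are the best known minimax results for these two problems.

For the direction $v$ alone, Hsu and Mazumdar [3] found the rate for every $R$ up to logarithmic factors. Matsumoto and Mazumdar [4] attained it efficiently, again up to logarithmic factors. The noiseless case is due to Long [5].

**Moment estimators.** The signal strength can also be estimated by U-statistics in the vectors $y_ix_i$ [6, 7], as in linear regression [8]. The basic such statistic has standard deviation of order $n^{-1/2}+\sqrt d/n$. To resolve $R$ it therefore needs $n\gg R^4+R^2\sqrt d$.

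### 1.2 New results

Put $\Theta_R=\{\theta:R\le|\theta|\le2R\}$ and $\varepsilon=\min\{1,d/n\}$, and define
$$\mathsf D=\min\Big\{1,\ \sqrt{\frac d{nR}}+\frac dn\Big\},\qquad \mathsf N=\min\Big\{1,\ \sqrt{\frac Rn}+\frac{R^2\varepsilon\sqrt d}{n}\Big\}.$$

**Theorem 1 (minimax rates).** For all $n\ge1$, $d\ge2$ and $R\ge1$,
$$\inf_{\hat v}\sup_{\theta\in\Theta_R}\mathbb E\Big|\hat v-\frac\theta{|\theta|}\Big|\asymp\mathsf D,\qquad \inf_{\hat R}\sup_{\theta\in\Theta_R}\mathbb E\big|\hat R-|\theta|\big|\asymp R\,\mathsf N,$$
and
$$\inf_{\hat\theta}\sup_{\theta\in\Theta_R}\mathbb E|\hat\theta-\theta|\asymp R(\mathsf D+\mathsf N)\asymp\min\Big\{R,\ \sqrt{\frac{Rd}{n}}+\sqrt{\frac{R^3}{n}}+\frac{Rd}{n}+\frac{R^3d^{3/2}}{n^2}\Big\}.$$

For $n\gtrsim Rd$ this is the result of [1]. For smaller $n$ the formula of [1] fails in general, and the norm rate depends on the dimension.

In particular, $\theta$ can be estimated with vanishing relative error if and only if
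$$n\gg d+Rd^{3/4}.$$
This threshold is below the separability threshold $Rd$ by a factor $\min\{R,d^{1/4}\}$. For example, let $R=d$ and $n=d^{15/8}$. The data are then separable with high probability, and the optimal relative error is $d^{-1/4}$. The results of [1] give the lower bound $d^{-7/16}$ and no upper bound.

**Theorem 2 (an optimal one-pass estimator).** There is an estimator $\hat\theta=\hat R\hat v$, not depending on $R$, that makes one pass over the data. It stores $O(d)$ numbers and uses $O(nd)$ arithmetic operations and one inversion of a monotone scalar function. For every $\theta=Rv$ with $R\ge1$,
$$\mathbb E|\hat v-v|\lesssim\mathsf D,\qquad \mathbb E|\hat R-R|\lesssim R\,\mathsf N .$$
Moreover, let $t\ge1$ and $\kappa_t=\sqrt t\,\big(\sqrt{R/n}+R^2(d+t)^{3/2}/n^2\big)$. With probability at least $1-2e^{-t}$,
$$|\hat v-v|\lesssim\sqrt{\frac{d+t}{nR}}+\frac{d+t}n,\qquad\text{and, if }\kappa_t\le c,\qquad|\hat R-R|\lesssim R\kappa_t .$$

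If $n\ge CR(d+t)$, then $\kappa_t\le2\sqrt{Rt/n}\le c$. So Theorem 2 also contains the high-probability guarantees of [1, Theorems 2.3 and 3.3].

For the last theorem, let $\nu(R)=\mathbb E[Z^2s'(RZ)]\asymp R^{-3}$, where $Z\sim N(0,1)$. This is $q'(R)$ in the notation of [1].

**Theorem 3 (bias of the MLE).** If $t\ge1$ and $n\ge CR(d+t)$, then with probability at least $1-Ce^{-t}$ the MLE exists and
$$\Big|\,|\hat\theta_{\rm ML}|-R-\frac{d}{2nR\,\nu(R)}\Big|\lesssim\sqrt{\frac{R^3t}{n}}+\frac{R^2d}{n}\sqrt{\frac{Rd}{n}}. \tag{2}$$
Consequently, if $n\ge CRd$, then with probability at least $1-C\exp(-cRd^2/n)$,
$$|\hat\theta_{\rm ML}|-R\asymp R^2d/n. \tag{3}$$

This proves the conjecture of [1, Remark 2.2] and removes the factors $\log(nR)$ from the upper bound of [1]. The probability bound for (3) is trivial only when $n\gtrsim Rd^2$, where $R^2d/n\lesssim\sqrt{R^3/n}$. Comparing with Theorem 1, the MLE is suboptimal by the factor $\sqrt{Rd\min\{d,R^2\}/n}$ whenever $CRd\le n\ll Rd\min\{d,R^2\}$.

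### 1.3 Methods

The direction update is that of normalized binary iterative hard thresholding [10, 4], without the thresholding. We run it on fresh batches of doubling size. The norm estimator is a U-statistic as in [6, 7, 8]. Its variance is reduced by a preliminary fit, an idea also used in [1].

The main new argument is the lower bound $R^3d^{3/2}/n^2$. Lemma 7 bounds the Fisher information of a mixture by a leave-one-out quantity, in the spirit of the cavity method [13]. We control that quantity by showing that a random projection of the posterior has a smooth density.

## 2. Preliminaries

Let $Z$ be standard normal, with density $\varphi$ and distribution function $\Phi$. Let $\xi$ be logistic, with density $s'$. We use
$$\tfrac14e^{-|a|}\le s'(a)=s(a)s(-a)\le e^{-|a|}.$$
Define $\lambda(r)=\mathbb E[Z(2s(rZ)-1)]$ and $\mu(r)=\mathbb E s'(rZ)$. Then $\mathbb E[yx]=\lambda(R)v$. The substitution $a=rZ$ gives, for $r\ge1$,
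$$\lambda(r)\asymp1,\qquad\mu(r)\asymp r^{-1},\qquad\lambda'(r)=2\nu(r)\asymp r^{-3}. \tag{4}$$

We use Bernstein's inequality [11, Theorem 2.10] in the following form. Let $Y_1,\dots,Y_m$ be i.i.d., with $\mathbb E|Y_i|^j\le a\,b^j j!$ for all integers $j\ge2$. Then with probability at least $1-2e^{-t}$,
$$\Big|\sum_i(Y_i-\mathbb EY_i)\Big|\lesssim b\,(\sqrt{amt}+t). \tag{5}$$
Integrating the tail gives the same bound for the $L^p$ norm $\|\cdot\|_p$, $p\ge2$, with $p$ in place of $t$.

## 3. The estimator: proof of Theorem 2

For a unit vector $w$, put
$$W_i(w)=\sqrt{2/\pi}\,w+\big(y_i-\operatorname{sign}\langle w,x_i\rangle\big)x_i .$$
Since $\mathbb E[\operatorname{sign}(\langle w,x\rangle)x]=\sqrt{2/\pi}\,w$, we have $\mathbb EW_i(w)=\lambda(R)v$ for every fixed $w$.

If $n\le3$, output $\hat v=e_1$ and $\hat R=1$; the theorem is trivial in this case. Otherwise let $K\ge1$ be the largest integer with $2^{K+1}\le n$. Take consecutive disjoint batches $B_0,\dots,B_K$ with $|B_k|=2^k$. The last batch has size $m=2^K>n/4$.

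1. Set $w_0=e_1$. For $k=0,\dots,K$, let $w_{k+1}$ be the normalization of $\sum_{i\in B_k}W_i(w_k)$, or $w_k$ if this sum vanishes. Set $\hat v=w_{K+1}$.
2. On the last batch, with $W_i=W_i(w_K)$, compute
$$U=\frac1{m(m-1)}\sum_{i\ne j}\langle W_i,W_j\rangle=\frac{|\sum_iW_i|^2-\sum_i|W_i|^2}{m(m-1)}.$$
3. Put $R_*=(n/(\varepsilon\sqrt d))^{1/2}$. Let $\hat R$ minimize $|\lambda(r)^2-U|$ over $r\in[1,\max\{1,R_*\}]$.

The computational claims are immediate. For the statistical claims we first analyze one batch.

**Lemma 4.** Fix a unit vector $w$, an integer $m\ge1$ and $p\ge2$. Put
$$\eta=1/R+|w-v|,\qquad h=\eta+p/m,\qquad X_i=W_i(w)-\lambda(R)v.$$
For $I\subseteq\{1,\dots,m\}$ let $X_I=\sum_{i\in I}X_i$. Then for every unit vector $e$,
$$\|\langle v,X_I\rangle\|_p\lesssim\sqrt{mh^3p},\qquad\|\langle e,X_I\rangle\|_p\lesssim\sqrt{mhp},\qquad\big\||X_I|\big\|_p\lesssim\sqrt{mh(d+p)}. \tag{6}$$
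If $m\ge2$, the statistic $U$ formed from $W_1(w),\dots,W_m(w)$ satisfies
$$\|U-\lambda(R)^2\|_p\lesssim\sqrt{h^3p/m}+h\sqrt{p(d+p)}/m. \tag{7}$$

*Proof.* Write $w=\alpha v+\beta v'$ with $v'\perp v$ a unit vector. Put $Z=\langle v,x\rangle$ and $Z'=\langle v',x\rangle$. Represent the label as $y=\operatorname{sign}(Z+\xi/R)$ with $\xi$ independent of $x$, and let $M=\{y\ne\operatorname{sign}\langle w,x\rangle\}$. We claim that, for integers $j,l\ge0$,
$$\mathbb E\big[|Z|^j|Z'|^l\mathbf 1_M\big]\le C^{j+l+1}(j+l)!\,\eta^{j+1}. \tag{8}$$
For $\eta\ge1/2$ this follows from Gaussian moment bounds. For $\eta<1/2$ we have $\alpha\ge1/2$ and $|\beta|\le\eta$. On $M$, one of $y$ and $\operatorname{sign}\langle w,x\rangle$ differs from $\operatorname{sign}Z$, so $|Z|\le2\eta(|\xi|+|Z'|)$. Integrating over $Z$ first bounds the left side of (8) by $(2\eta)^{j+1}\mathbb E(|\xi|+|Z'|)^{j+l+1}$. This proves (8).

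By (5) and (8), the coordinates of $X_I$ along $v$ and $v'$ have $L^p$ norms $O(\eta\sqrt{mhp})$ and $O(\sqrt{mhp})$ respectively. Likewise, the number $J$ of indices $i\in I$ for which $M$ occurs satisfies $\|J\|_p\lesssim mh$. Given $(Z_i,Z_i',\xi_i)_i$, the component of $X_I$ orthogonal to $v$ and $v'$ is $N(0,4J\,I_{d-2})$. Since $\eta\le3$, these facts give (6).

For (7), write
$$U-\lambda(R)^2=\frac{2\lambda(R)}m\sum_i\langle v,X_i\rangle+\frac1{m(m-1)}\sum_{i\ne j}\langle X_i,X_j\rangle .$$
The first term is controlled by (6). As in the usual decoupling argument [12, §6.1], the double sum is four times the average of $\langle X_I,X_{I^c}\rangle$ over all subsets $I$. Condition on $X_{I^c}$ and apply the second and third bounds in (6). This gives $\|\langle X_I,X_{I^c}\rangle\|_p\lesssim mh\sqrt{p(d+p)}$, and (7) follows. ∎

**The direction.** Fix $p\ge2$. Put $\delta_k=\||w_k-v|\|_p$ and $a_k=(d+p)/2^k$. For every $z\ne0$ we have $|z/|z|-v|\le2|z-\lambda(R)v|/\lambda(R)$. So Lemma 4, applied conditionally on $w_k$, gives
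$$\delta_{k+1}\le C\sqrt{(1/R+\delta_k+a_k)\,a_k}\le\tfrac14(1/R+\delta_k)+C_1a_k. \tag{9}$$
We may take $C_1\ge1$. Since $\delta_0\le2$ and $a_{k+1}=a_k/2$, induction yields $\delta_k\le1/R+4C_1a_k$. Inserting this into the first inequality of (9), we obtain
$$\delta_K\lesssim\frac1R+\frac{d+p}n,\qquad\big\||\hat v-v|\big\|_p\lesssim\sqrt{\frac{d+p}{nR}}+\frac{d+p}n. \tag{10}$$
The case $p=2$, together with $|\hat v-v|\le2$, gives the bound in expectation. Markov's inequality with $p=\max\{t,2\}$ gives the tail bound.

**The norm.** Put $Y=R^2|U-\lambda(R)^2|$. Apply (7) conditionally on $w_K$. Then use $|w_K-v|\le2$, and (10) with $2p$ in place of $p$. With $H=1/R+\varepsilon+p/n$, this gives
$$\|Y\|_p\lesssim R^2\Big(\sqrt{H^3p/n}+H\sqrt{p(d+p)}/n\Big)\lesssim\kappa_p. \tag{11}$$
For $p=3$ we have $H\asymp1/R+\varepsilon$. Consider separately the cases $\varepsilon\ge1/R$ and $\varepsilon<1/R$; in the latter, $d/n<1/R$. In both cases the first inequality in (11) gives
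$$\|Y\|_3\lesssim\kappa:=\sqrt{R/n}+(R/R_*)^2.$$
Note that $\mathsf N=\min\{1,\kappa\}$.

If $R>R_*$, then $1\le\hat R\le R$ and $\mathsf N=1$, so the bound in expectation holds.

Suppose $R\le R_*$. Projection onto an interval is a contraction, so $|\lambda(\hat R)^2-\lambda(R)^2|\le Y/R^2$. By (4), $\lambda^2$ is increasing, with derivative $\gtrsim R^{-3}$ on $[1,2R]$. Therefore
$$\min\{|\hat R-R|,R\}\le CRY. \tag{12}$$
In particular $\mathbb P(\hat R>2R)\le\mathbb P(CY\ge1)\lesssim\kappa^3$, so
$$\mathbb E|\hat R-R|\lesssim R\kappa+R_*\kappa^3.$$
Since $R\le R_*\le n$, we have $\kappa\le2\sqrt{R/R_*}\le 2$. Hence $R_*\kappa^3\le4R\kappa$ and $\kappa\le2\mathsf N$. This proves the bound in expectation.

Finally, $\kappa_t\le c$ implies $R\le R_*$. By (11) and Markov's inequality, $Y\lesssim\kappa_t$ with probability at least $1-e^{-t}$. For small $c$, (12) then gives $|\hat R-R|\lesssim R\kappa_t$. This proves Theorem 2. ∎

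The upper bounds in Theorem 1 follow. Indeed, $|\hat\theta-\theta|\le|\hat R-R|+R|\hat v-v|$, and $\mathsf D$ and $\mathsf N$ change by bounded factors as the norm ranges over $[R,2R]$.

## 4. Lower bounds: proof of Theorem 1

### 4.1 Change of measure and the direction

**Lemma 5.** Let $u\sim\pi$. Given $u$, draw $N$ independent observations from a law $Q_u$. Suppose there is a law $Q$ with $\chi^2(Q_u\|Q)\le B$ for all $u$. If $u'$ is a possibly randomized function of the observations, then for every measurable set $\mathcal A$,
$$\mathbb P\big((u,u')\in\mathcal A\big)\le e^{NB/2}\sup_a\pi\{u:(u,a)\in\mathcal A\}^{1/2}.$$

*Proof.* Under $\pi\otimes Q^{\otimes N}$, the variables $u$ and $u'$ are independent. The likelihood ratio with respect to this law has second moment at most $(1+B)^N$. Apply Cauchy–Schwarz. ∎

**Lemma 6.**

(i) For all $\theta$, $\chi^2(P_\theta\|P_0)\le1$.

(ii) If $|\theta-Re_1|\le1$, then $\chi^2(P_\theta\|P_{Re_1})\lesssim|\theta-Re_1|^2/R$.

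(iii) If $0<\sigma\le\beta$, $u\perp e_1$ and $|u|\le1$, then $\chi^2(P_{(e_1+\beta u)/\sigma}\|P_{e_1/\beta})\lesssim\beta$.

*Proof.* With $p=s(\langle\theta,x\rangle)$ and $q=s(\langle\theta_0,x\rangle)$,
$$\chi^2(P_\theta\|P_{\theta_0})=\mathbb E\frac{(p-q)^2}{q(1-q)}.$$
This gives (i).

For (ii), put $Z=\langle e_1,x\rangle$ and $\Delta=\langle\theta-Re_1,x\rangle$. Since $|s''|\le s'$, the integrand is at most $s'(RZ)\Delta^2e^{2|\Delta|}$. Also $|\Delta|\le|\theta-Re_1|(|Z|+|Z'|)$ for a standard normal $Z'$ independent of $Z$. The claim follows because $(1+z^2)e^{2|z|}\varphi(z)$ is bounded and $\int s'(Rz)\,dz=1/R$.

For (iii), the integrand is even in $x$, so it suffices to consider $\langle e_1,x\rangle=-\beta a$ with $a>0$. Put $g=\langle u,x\rangle$. Then $q\le e^{-a}$ and $q(1-q)\ge e^{-a}/4$. Since $\beta/\sigma\ge1$, we also have $p=s((\beta/\sigma)(g-a))\le e^{g-a}$. So the integrand is at most $4e^{-a}(1+e^{2g})$. The variable $a$ has density at most $\beta$ and is independent of $g$, and $\mathbb Ee^{2g}\le e^2$. ∎

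Let $u$ be uniform on the unit ball of $e_1^\perp$. Put $v_u=(e_1+\beta u)/|e_1+\beta u|$ and $\theta=Rv_u$, with $\beta\le 1$ chosen as follows.

- If $n\le d$, take $\beta=1$ and use (i).
- If $d<n\le Rd/2$, take $\beta=d/n$ and use (iii) with $\sigma=|e_1+\beta u|/R\le\beta$.
- Otherwise take $\beta=\sqrt{d/(2nR)}$ and use (ii), noting that $|\theta-Re_1|\le R\beta\le1$.

In every case $\beta\asymp\mathsf D$, and Lemma 5 applies with $nB\lesssim d$.

We have $|v_u-v_{\tilde u}|\gtrsim\beta|u-\tilde u|$. So for any $a\in\mathbb R^d$, the set $\{u:|v_u-a|\le\delta\beta\}$ has prior mass at most $(C\delta)^{d-1}$. Hence every $\mathbb R^d$-valued estimator $\hat v$ satisfies
$$\mathbb P(|\hat v-v_u|\le\delta\beta)\le e^{Cd}(C\delta)^{(d-1)/2}\le\tfrac12$$
for a small universal $\delta$. This proves the lower bound $c\,\mathsf D$ for the direction. Taking $\hat v=\hat\theta/R$ proves the lower bound $cR\,\mathsf D$ for $\theta$.

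Since $|\hat\theta-\theta|\ge\big||\hat\theta|-|\theta|\big|$, it remains to prove the lower bound $cR\,\mathsf N$ for the norm.

### 4.2 Fisher information of a mixture

Let $b$ be a random vector of constant length, and let $\theta=b/\sigma$. Given $b$, let the observations $O_i=(x_i,y_i)$ be i.i.d. with law $P_\theta$. Write $\mathcal F_m$ for the sigma-field generated by $O_1,\dots,O_m$. Define
$$\psi_i=\sigma\,\partial_\sigma\log s(y_i\langle b,x_i\rangle/\sigma),\qquad S_m=\sum_{i\le m}\mathbb E[\psi_i\mid\mathcal F_m],\qquad I_m(\sigma)=\mathbb ES_m^2 .$$

The mixture likelihood is $L_\sigma=\mathbb E_b\prod_{i\le n}s(y_i\langle b,x_i\rangle/\sigma)$, and it satisfies $\sigma\partial_\sigma L_\sigma=L_\sigma S_n$. So the total variation distance between the mixtures at $\sigma_0<\sigma_1$ is at most
$$\frac12\int_{\sigma_0}^{\sigma_1}\sqrt{I_n(\sigma)}\,\frac{d\sigma}\sigma.$$

Suppose $I_n(\sigma)\le I$ whenever $|b|/\sigma\in[R,2R]$. Then the mixtures with norms $R$ and $R\exp(\min\{\log2,I^{-1/2}\})$ are within distance $1/2$. Le Cam's two-point argument gives
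$$\inf_{\hat R}\sup_{\theta\in\Theta_R}\mathbb E\big|\hat R-|\theta|\big|\gtrsim R\min\{1,I^{-1/2}\}. \tag{13}$$

The summands of $S_n$ are dependent. The next lemma shows that the cross terms cost only a constant factor and a doubling of the sample.

**Lemma 7.** Let $g_m=\mathbb E\big[\mathbb E[\psi_1\mid\mathcal F_m]^2\big]$. Then $I_n\le6n\,g_{2n}$.

*Proof.* Each $\psi_i$ has mean zero given $b$ and the other observations. Hence $S_n=\mathbb E[S_m\mid\mathcal F_n]$ for $m\ge n$, and so $I_n\le I_m$.

Fix $m\ge2$ and put
$$A_i=\mathbb E[\psi_i\mid\mathcal F_m],\qquad A_1'=\mathbb E[\psi_1\mid O_1,O_3,\dots,O_m],\qquad A_2'=\mathbb E[\psi_2\mid O_2,O_3,\dots,O_m].$$
Since $\mathbb E[A_1\mid O_2,\dots,O_m]=0$, we have $\mathbb EA_1A_2'=0$. Likewise $\mathbb EA_1'A_2=0$. Given $(b,O_3,\dots,O_m)$, the variables $A_1'$ and $A_2'$ are i.i.d., so $\mathbb EA_1'A_2'\ge0$. By Cauchy–Schwarz and exchangeability,
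$$\mathbb EA_1A_2\le\mathbb E(A_1-A_1')(A_2-A_2')\le\mathbb E(A_1-A_1')^2=g_m-g_{m-1}.$$
The last equality holds because $A_1'$ is a conditional expectation of $A_1$. Thus
$$I_m\le mg_m+m^2(g_m-g_{m-1}).$$
The sequence $g_m$ is nonnegative and nondecreasing. So some $m\in\{n+1,\dots,2n\}$ has $g_m-g_{m-1}\le g_{2n}/n$. For this $m$, we get $I_n\le I_m\le2ng_{2n}+4ng_{2n}$. ∎

### 4.3 A smoothing inequality

Centered noise of size $\varsigma$ changes a smooth distribution only at order $\varsigma^2$. We need a version of this fact that holds in the tails. Let
$$\omega(a)=\frac1{s'(a)}\int_a^\infty t\,s'(t)\,dt$$
be the Stein kernel of the logistic law. It is even, and $0\le\omega(a)\le4(1+|a|)$.

**Lemma 8.** Let $F_0$ be a distribution function with eight bounded continuous derivatives. Put $\Lambda=\|F_0^{(8)}\|_\infty$ and $m_0=\min\{F_0,1-F_0\}$. For $\varsigma>0$, let $F(a)=\mathbb EF_0(a+\varsigma\xi)$ and $G(a)=\varsigma\,\partial_\varsigma F(a)$. Then
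$$G(a)=\varsigma^2\,\mathbb E[\omega(\xi)F_0''(a+\varsigma\xi)] \tag{14}$$
and
$$\frac{G(a)^2}{F(a)(1-F(a))}\lesssim\varsigma^4\Lambda^{1/2}\,\mathbb E\big[\omega(\xi)^2m_0(a+\varsigma\xi)^{1/2}\big]. \tag{15}$$

*Proof.* We have $G(a)=\varsigma\,\mathbb E[\xi F_0'(a+\varsigma\xi)]$. Integration by parts gives (14).

The Landau–Kolmogorov inequality on a half-line states that
$$\|f''\|_\infty\lesssim\|f\|_\infty^{3/4}\|f^{(8)}\|_\infty^{1/4}.$$
(On an interval of length $L$, Taylor's formula gives $|f''|\lesssim L^{-2}\|f\|_\infty+L^6\|f^{(8)}\|_\infty$; now optimize $L$.) Apply it to $F_0$ on $(-\infty,a]$ and to $1-F_0$ on $[a,\infty)$. By monotonicity of $F_0$,
$$|F_0''(a)|\lesssim m_0(a)^{3/4}\Lambda^{1/4}.$$
Then (14) and Cauchy–Schwarz give
$$G(a)^2\lesssim\varsigma^4\Lambda^{1/2}\,\mathbb E\big[\omega(\xi)^2m_0(a+\varsigma\xi)^{1/2}\big]\ \mathbb Em_0(a+\varsigma\xi).$$
The last factor is at most $\min\{F(a),1-F(a)\}\le2F(a)(1-F(a))$. ∎

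### 4.4 The norm

First take $b=e_1$. Then $I_n=nr^2\nu(r)\lesssim n/R$ for $r=1/\sigma\in[R,2R]$. So (13) gives the lower bound $cR\min\{1,\sqrt{R/n}\}$, as in [1].

It remains to prove the lower bound $cR\min\{1,R^2\varepsilon\sqrt d/n\}$. This follows from the bound just proved in two situations:

- If $d<100$, then $R^2\varepsilon\sqrt d/n\lesssim(R/n)^2$.
- If $n\ge d$ and $R\varepsilon<2$, then $R^2\varepsilon\sqrt d/n=(R\varepsilon)^{3/2}\sqrt{R/n}\lesssim\sqrt{R/n}$.

So assume $d\ge100$. Two cases remain. In each we choose a prior and fix $\sigma$ with $|b|/\sigma\in[R,2R]$.

- **Case A: $n\ge d$ and $R\varepsilon\ge2$.** Let $b=e_1+\varepsilon u$, with $u$ uniform on the unit sphere of $e_1^\perp$. Then $\sigma\le\sqrt2/R\le\varepsilon$. Write $x_1=\varepsilon Ae_1+z$ with $z\perp e_1$, and put $\varsigma=\sigma/\varepsilon$.
- **Case B: $n<d$.** Let $b=u$ be uniform on the unit sphere of $\mathbb R^d$. Put $A=0$, $z=x_1$ and $\varsigma=\sigma$.

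In both cases $\langle b,x_1\rangle/\sigma=(A+\langle u,z\rangle)/\varsigma$.

**Step 1: a formula for $g_{2n}$.** Let $\Pi$ be the posterior law of $u$ given $O_2,\dots,O_{2n}$. Then $\Pi$, $z$ and $A$ are independent. Let $F_0$ be the distribution function of $-\langle u,z\rangle$ under $u\sim\Pi$. Define $F$ and $G$ from $F_0$ as in Lemma 8, with $F_0$ held fixed in the derivative. Thus
$$F(a)=\int s\big((a+\langle u,z\rangle)/\varsigma\big)\,\Pi(du).$$
Given $x_1$ and the other observations, $y_1=1$ has probability $F(A)$. By Bayes' rule, $\mathbb E[\psi_1\mid\mathcal F_{2n}]$ equals $G(A)/F(A)$ if $y_1=1$, and $-G(A)/(1-F(A))$ otherwise. Hence
$$g_{2n}=\mathbb E\frac{G(A)^2}{F(A)(1-F(A))}. \tag{16}$$

**Step 2: $F_0$ is smooth.** Let $u'$ be a draw from $\Pi$. Given $O_2,\dots,O_{2n}$, the true $u$ and the draw $u'$ are i.i.d. with law $\Pi$.

Lemma 5 applies with $NB\lesssim d$, by Lemma 6(iii) in Case A and by Lemma 6(i) in Case B. On either sphere, a cap of radius $\delta$ has mass at most $(C\delta)^{d-2}$. Since $d\ge100$, for all $\delta>0$,
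$$\mathbb P(|u-u'|\le\delta)\le\min\{1,e^{Cd}(C\delta)^{(d-2)/2}\}\le(C'\delta)^{48}.$$

Let $\phi(t)=\int e^{-it\langle u,z\rangle}\Pi(du)$ be the characteristic function of $F_0$. Averaging over the Gaussian vector $z$ gives
$$\mathbb E|\phi(t)|^2=\mathbb Ee^{-t^2|u-u'|^2/2}\lesssim(1+|t|)^{-48}. \tag{17}$$
So $\mathbb E\int(1+|t|)^7|\phi(t)|\,dt\lesssim1$. By Fourier inversion, $F_0$ almost surely satisfies the hypothesis of Lemma 8, and $\mathbb E\Lambda\lesssim1$.

**Step 3: Case A.** The density of $A$ is at most $\varepsilon$. Integrating (15) over $a$ and using (16),
$$g_{2n}\lesssim\varepsilon\varsigma^4\,\mathbb E\Big[\Lambda^{1/2}\int m_0(a)^{1/2}da\Big].$$
Let $M_4=\int\langle u,z\rangle^4\,\Pi(du)$, so that $\mathbb EM_4=3$. Markov's inequality gives $m_0(a)\le\min\{1,M_4/a^4\}$, and hence $\int m_0^{1/2}\le4M_4^{1/4}$. By Hölder's inequality, $g_{2n}\lesssim\varepsilon\varsigma^4$. Lemma 7 now gives
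$$I_n\lesssim n\varepsilon(\sigma/\varepsilon)^4\lesssim\frac{d}{(R\varepsilon)^4}=\Big(\frac{R^2\varepsilon\sqrt d}{n}\Big)^{-2}.$$
By (13), this is the required bound.

**Step 4: Case B.** Here we show that $F_0$ is close to $\Phi$. The uniform law $\pi$ on the sphere satisfies $\pi\{|\langle u,e\rangle|>a\}\le2e^{-da^2/2}$ for every unit vector $e$. By Lemmas 5 and 6(i), any unit vector $\tilde u$ computed from $O_2,\dots,O_{2n}$, possibly with extra randomness, satisfies
$$\mathbb P(|\langle u,\tilde u\rangle|>a)\le\sqrt2\,e^{n-da^2/4},\qquad\text{so}\qquad\mathbb E\langle u,\tilde u\rangle^4\lesssim(n/d)^2.$$

Put $\gamma=\langle u,u'\rangle$ and $\bar u=\int u\,\Pi(du)$. Taking $\tilde u=u'$ gives $\mathbb E\gamma^4\lesssim(n/d)^2$. Taking $\tilde u=\bar u/|\bar u|$ (any unit vector if $\bar u=0$) and using the conditional Jensen inequality gives
$$0\le\mathbb E\gamma=\mathbb E|\bar u|^2\le\mathbb E\langle u,\tilde u\rangle^2\lesssim n/d.$$

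We have $\mathbb E\phi(t)=e^{-t^2/2}$, and $e^a-1\le a+a^2e^{a_+}$ for all real $a$. Therefore
$$\begin{aligned}\mathbb E|\phi(t)-e^{-t^2/2}|^2&=e^{-t^2}\,\mathbb E[e^{t^2\gamma}-1]\\&\le t^2e^{-t^2}\,\mathbb E\gamma+t^4(\mathbb E\gamma^4)^{1/2}\big(e^{-2t^2}+\mathbb Ee^{-t^2|u-u'|^2}\big)^{1/2}\\&\lesssim\frac nd\,t^2(1+|t|)^{-22},\end{aligned}$$
where the last step uses (17). Define
$$\Delta=\int(|t|^{-1}+|t|^7)\,|\phi(t)-e^{-t^2/2}|\,dt.$$
By Minkowski's inequality, $\mathbb E\Delta^2\lesssim n/d$. By Fourier inversion, $\|F_0^{(j)}-\Phi^{(j)}\|_\infty\le\Delta$ for $0\le j\le8$.

We claim that the ratio in (16) is $O(\sigma^4\Delta^2)$. By symmetry, $\mathbb E\Phi(\sigma\xi)=1/2$ and $\mathbb E[\omega(\xi)\Phi''(\sigma\xi)]=0$.

- If $\Delta\le1/4$, then $F(0)\in[1/4,3/4]$, and (14) gives $|G(0)|\lesssim\sigma^2\Delta$.
- If $\Delta>1/4$, then (15) bounds the ratio by $C\sigma^4(1+\Delta)^{1/2}\lesssim\sigma^4\Delta^2$.

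This proves the claim, so $g_{2n}\lesssim\sigma^4n/d$. Lemma 7 gives $I_n\lesssim n^2/(dR^4)$. Since $\varepsilon=1$ here, (13) gives the required bound. This completes the proof of Theorem 1. ∎

## 5. The MLE: proof of Theorem 3

### 5.1 Setup

Rotate so that $v=e_1$. Write $y_ix_i=(T_i/R,z_i)$ and $\zeta_i=(T_i,z_i)$. Then $z_i\sim N(0,I_{d-1})$ is independent of $T_i$, and $T_i$ has density
$$2s(a)\varphi(a/R)/R\le s(a)/R.$$
Let $P_n$ and $P$ denote the empirical mean and the expectation over $\zeta=(T,z)$. Abbreviate $\mu=\mu(R)$ and $\nu=\nu(R)$, so that $\mu\asymp R^2\nu\asymp1/R$. Symmetry and Gaussian integration by parts give
$$\begin{gathered}P[s'(T)]=P[s(-T)^2]=\mu,\qquad P[T^2s'(T)]=R^2\nu,\qquad P[Ts''(T)]=\nu-\mu,\\ P[Ts(-T)]=P[Ts'(T)s(-T)]=0.\end{gathered} \tag{18}$$

Write $\hat\theta_{\rm ML}=(R(1+\hat a),\hat w)$ and $\hat h=(\hat a,\hat w)$. Put
$$\rho=C_0\sqrt{R(d+t)/n},\qquad\tau=\sqrt{Rt/n}.$$
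By (1), for a universal $C_0\ge1$, the MLE exists and $|\hat h|\le\rho$ with probability at least $1-e^{-t}$. The condition on $n$ ensures $\tau\le\rho\le1/2$. Below we intersect a bounded number of events, each of probability at least $1-Ce^{-t}$.

For $h=(a,w)$, write $u_h=\langle h,\zeta\rangle$. The likelihood equation $P_n[\zeta\,s(-T-u_{\hat h})]=0$ can be written as
$$P_n\big[\zeta\,(s(T+u_{\hat h})-s(T))\big]=S,\qquad\text{where }S=(S_1,S_\perp):=P_n[\zeta\,s(-T)]. \tag{19}$$

### 5.2 Two uniform expansions

For a unit vector $e$, define
$$f^e_h=\langle e,\zeta\rangle\,\big(s(T+u_h)-s(T)\big),\qquad k_h=T\big(s(T+u_h)-s(T)-s'(T)u_h\big).$$
Let $H=P[\zeta\zeta^\top s'(T)]=\operatorname{diag}(R^2\nu,\mu I_{d-1})$.

**Lemma 9.** With probability at least $1-Ce^{-t}$, uniformly over $|h|\le\rho$ and $|e|=1$,
$$P_nf^e_h=\langle e,Hh\rangle+O(\rho^2/R), \tag{20}$$
$$P_nk_h=\tfrac12(\nu-\mu)|w|^2+O\big((a^2+\rho^3)/R\big). \tag{21}$$

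*Proof.* Call a random variable $Y$ *$b$-regular* if $\mathbb E|Y|^j\le b^jj!/R$ for all integers $j\ge2$.

*Envelopes.* Fix $h$ and unit vectors $e,e'$. Let $e_\perp,e'_\perp$ denote their last $d-1$ coordinates, and put
$$V=1+|\langle e_\perp,z\rangle|+|\langle e'_\perp,z\rangle|+|\langle w,z\rangle|/\rho,\qquad r=(|T|/2-\rho V)_+.$$
Then $|T|\le2\rho V+2r$. It follows that
$$|T|,\ |\langle e,\zeta\rangle|,\ |\langle e',\zeta\rangle|,\ |u_h|/\rho\ \le\ 2V(1+r),\qquad|T|\min\{1,|u_h|\}\lesssim\rho V(1+r)^2.$$
For $0\le\vartheta\le1$ we have $|T+\vartheta u_h|\ge r$. So $s'$, $s''$ and $s'''$ are $O(e^{-r})$ at $T+\vartheta u_h$.

The density of $T$ is at most $1/R$, so $\mathbb E[e^{-r/2}\mid z]\lesssim V/R$. Since $V$ has Gaussian tails,
$$\mathbb E[V^{2j}e^{-r/2}]\le C^jj!/R\qquad(j\ge1). \tag{22}$$

*Means.* Taylor's formula and the envelopes give
$$|f_h^e-\langle e,\zeta\rangle s'(T)u_h|\lesssim\rho^2V^3e^{-r/2},\qquad|k_h-\tfrac12Ts''(T)u_h^2|\lesssim\rho^3V^4e^{-r/2}.$$
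Also $P[Ts''(T)u_h^2]=(\nu-\mu)|w|^2+O(a^2/R)$ by (18). Together with (22), this proves (20) and (21) with $P$ in place of $P_n$.

*Increments.* The derivatives with respect to $h$ in the direction $e'$ satisfy
$$|\partial_{e'}f_h^e|=|\langle e,\zeta\rangle\langle e',\zeta\rangle|\,s'(T+u_h)\lesssim V^2e^{-r/2},$$
$$|\partial_{e'}k_h|=|T\langle e',\zeta\rangle|\,|s'(T+u_h)-s'(T)|\lesssim\rho V^2e^{-r/2}.$$
Integrate along the segment from $h$ to $h'$, and use Jensen's inequality and (22). This shows that $f^e_h-f^e_{h'}$ is $C|h-h'|$-regular and $k_h-k_{h'}$ is $C\rho|h-h'|$-regular.

*Chaining.* Let $(Y_h)$ be either family, with $e$ fixed. Then $Y_0=0$, and the increments are $b|h-h'|$-regular, with $b=C$ or $b=C\rho$ respectively.

For $l\ge1$, take a $\rho2^{-l}$-net of the ball $\{|h|\le\rho\}$ with at most $(3\cdot2^l)^d$ points. For $l=0$, take $\{0\}$. Link each point of net $l$ to a nearest point of net $l-1$. Apply (5) to each such link with deviation parameter $C_2l(d+t)$, where $C_2$ is large. A union bound and continuity in $h$ give, with probability at least $1-C5^{-d}e^{-t}$,
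$$\sup_{|h|\le\rho}|(P_n-P)Y_h|\lesssim b\rho\sum_{l\ge1}2^{-l}\Big(\sqrt{\frac{l(d+t)}{nR}}+\frac{l(d+t)}n\Big)\lesssim\frac{b\rho^2}R.$$
This proves (21). Since $f_h^e$ is linear in $e$, a union bound over a $1/2$-net of the sphere with at most $5^d$ points proves (20). ∎

### 5.3 Conclusion

Let $Q=P_n[Ts'(T)z]$. By the density bound for $T$, each of the variables
$$Ts(-T),\quad T^2s'(T),\quad T^2s'(T)^2,\quad Ts'(T)s(-T),\quad s(-T)^2$$
is $C$-regular. By (5), their empirical means are within $O(\tau/R)$ of their expectations. In particular, by (18),
$$S_1=O(\tau/R),\qquad P_n[T^2s'(T)]=R^2\nu+O(\tau/R). \tag{23}$$

Given the $T_i$, the $d-1$ coordinate pairs of $(Q,S_\perp)$ are i.i.d. centered Gaussian vectors. Their covariance is $\Sigma/n$, where the entries of $\Sigma$ are the empirical means of the last three variables above. Thus
$$\Sigma_{11}=O(1/R),\qquad\Sigma_{12}=O(\tau/R),\qquad\Sigma_{22}=\mu+O(\tau/R).$$
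Apply (5) conditionally to the products of these coordinates. The Gram matrix of $(Q,S_\perp)$ equals $(d-1)\Sigma/n$ up to an error $O((\sqrt{dt}+t)/(nR))=O(\rho\tau/R^2)$. Hence
$$|Q|\lesssim\frac\rho R,\qquad|\langle Q,S_\perp\rangle|\lesssim\frac{\rho\tau}{R^2},\qquad|S_\perp|^2=\frac{d\mu}n+O\Big(\frac{\rho\tau}{R^2}\Big). \tag{24}$$

By (19) and (20), $|H\hat h-S|\lesssim\rho^2/R$. Therefore $|\hat a|\lesssim\tau+\rho^2$ and $|\hat w-S_\perp/\mu|\lesssim\rho^2$. Combined with (24) and $|\hat w|\le\rho$, this gives
$$\langle Q,\hat w\rangle=O\big((\tau+\rho^3)/R\big),\qquad|\hat w|^2=\frac d{n\mu}+O(\tau+\rho^3). \tag{25}$$

The first coordinate of (19) reads
$$\hat a\,P_n[T^2s'(T)]+\langle Q,\hat w\rangle+P_nk_{\hat h}=S_1 .$$
Insert (21), (23) and (25), and divide by $R^2\nu\asymp1/R$. This gives
$$\hat a=\frac{\mu-\nu}{2R^2\nu}|\hat w|^2+O(\tau+\rho^3).$$
Finally,
$$\begin{aligned}\frac{|\hat\theta_{\rm ML}|}R&=\sqrt{(1+\hat a)^2+|\hat w|^2/R^2}=1+\hat a+\frac{|\hat w|^2}{2R^2}+O(\rho^3)\\&=1+\frac{\mu|\hat w|^2}{2R^2\nu}+O(\tau+\rho^3)=1+\frac d{2nR^2\nu}+O(\tau+\rho^3).\end{aligned}$$
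Since $\rho^3\lesssim(Rd/n)^{3/2}+\tau$, this is (2).

To obtain (3), take $t=cRd^2/n$, which is at most $d$. If $t<1$, the claim is vacuous. Otherwise the right side of (2) equals $(\sqrt c+\sqrt{Rd/n})\,R^2d/n$, while $d/(2nR\nu)\asymp R^2d/n$. Taking $c$ small and $n/(Rd)$ large proves (3). ∎
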